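# Exact time complexity of a monitored quantum search with arbitrary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector on the marked vertex turns a quantum walk search into a non-unitary process that stops by itself. The scaling of its search time with the database size $N$ is known for constant hopping and periodic resetting. Here we determine the shortest search time over all protocols, allowing arbitrary drives, ancillas, measurements and feedback. The result is exact for every $N\ge3$, monitoring rate $\kappa>0$, target energy $\Delta\ge0$ and error threshold, and is given by two one-dimensional integrals. It is attained by a complete-graph walk with time-dependent hopping and one ancilla qubit. At every monitoring rate the target can be found with certainty in finite time, of order $\sqrt{N/(\kappa^2+\Delta^2)}+N\kappa/(\kappa^2+\Delta^2)$, and no protocol with a fixed error scales better. For the mean detection time, feedback and resetting gain less than one detector lifetime over the best static walk.

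*Introduction.—* A quantum computer finds one marked element among $N$ with $\Theta(\sqrt N)$ queries [1], and for this problem even the exact optimum is known [2]. In the analog version the target is marked by an energy $\Delta$, and the search is a continuous-time quantum walk [3]. Mochon showed that the shortest time in which any drive finds the target with certainty is $N\arccos(N^{-1/2})/(\Delta\sqrt{N-1})$ [4].

Observing the target during the search removes the need to stop at the right moment. This idea underlies damped and weakly measured Grover iterations [5,6] and has analog counterparts based on the Zeno effect [7,8]. Fang and Heunen recently optimized the measurement strength in a loop whose unitary part is Grover's rotation [9]. King, Roy, Mattiotti, Kiefer-Emmanouilidis, Bläser and Morigi [10] studied a complete-graph walk with a continuously monitored target and periodic resetting. They obtained the exponent of the search time $\tau=\Theta(N^\alpha)$ as a function of the hopping and monitoring rates. These results concern particular families of protocols.

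Bounds on all protocols are known for noisy oracles [11–14]. The closest is Temme's [12]: a Hamiltonian oracle dephased at rate $2\kappa$ requires a time at least of order $N\kappa/(\kappa^2+\Delta^2)$. In that model the jumps go unobserved, and the bound does not determine the optimal time.

In this work we solve the monitored search problem of Ref. [10] exactly, over all protocols. We follow Mochon [4] in reducing the Gram matrix of the states to its permutation-invariant part, a method rooted in the semidefinite formulation of query complexity [15] (see Ref. [16] for non-unitary oracles). With a detector, two variables survive the reduction, whereas the unitary problem has one. We construct a time-dependent combination of the two that no protocol can decrease, in the spirit of the multiplicative adversary [17], and a protocol that keeps it constant. All proofs are in the Supplemental Material (SM).

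*Monitored search with feedback.—* Let $\Pi_w$ project onto the states with the walker on vertex $w$. The target has energy $-\Delta$ (written $-\epsilon_w$ in Ref. [10]) and triggers the detector at rate $2\kappa$. Until the first click, the unnormalized state obeys

$$\dot\psi_w=-[\,iH(t)+z\Pi_w\,]\psi_w,\qquad z=\kappa-i\Delta . \tag{1}$$

A click ends the search successfully. A protocol specifies everything else: the ancillas, the initial state, the drive $H(t)$, intermediate operations and the final measurement. These may be arbitrarily strong and fast, but cannot depend on $w$. The walk of Ref. [10] has $H=-\gamma N|s\rangle\langle s|$, with $|s\rangle$ the uniform superposition, and resets to $|s\rangle$.

We assume $N\ge3$, $\kappa>0$ and $\Delta\ge0$, and abbreviate

$$\sigma=N^{-1/2},\quad c=\sqrt{1-\sigma^2},\quad \omega=\sigma|z|,\quad k=\kappa/\omega,\quad \kappa_A=\sigma^2\kappa,\quad\kappa_B=c^2\kappa .$$

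*Cost function.—* As in Ref. [10], the fidelity $\mathcal F$ is the probability of a click plus the probability of no click and a correct final measurement. We denote the no-click probability by $P$. Both are averaged over $w$. Our optimal protocols perform equally on all targets, so the results also hold in the worst case.

The search time $\tau_\varepsilon$ is the shortest duration of any protocol with $\mathcal F\ge1-\varepsilon$. The click time $\tau^{\rm cl}_\varepsilon$ is the shortest duration of any protocol with $P\le\varepsilon$. Both are controlled by

$$A=\|\bar\psi\|^2,\qquad B=\frac1N\sum_w\|\psi_w-\bar\psi\|^2,\qquad \bar\psi=\frac1N\sum_w\psi_w . \tag{2}$$

Their sum is $P$. The weight $B$ measures the information about $w$ held by the no-click state. Only the term $z\Pi_w$ can change $A$ and $B$.

*Time complexity of the optimal search.—* For real $y$, set $G=\sigma c\,|z-y\bar z|$. For $m>0$, define

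$$h(m,y)=\begin{cases}\kappa_A+G\sqrt m-\kappa_B\,y\,m, & 2\kappa_By\sqrt m\le G\quad\text{(open)},\\[2pt] \kappa_A+G^2/(4\kappa_By), & \text{otherwise}\quad\text{(shelved)}.\end{cases} \tag{3}$$

The largest rate at which $A-yB$ can decrease is $2A\,h(B/A,y)$. Given a parameter $\lambda$, let $m_\lambda(y)$ be the smallest positive solution of

$$ym+\lambda h(m,y)=1 , \tag{4}$$

which is piecewise quadratic in $\sqrt m$. Along this curve put $\nu=2\partial_mh$, $\mu=2h-m\nu$ and $W=\nu+y\mu$, and define

$$T=\int_{y_0}^\infty\frac{dy}{W},\qquad L=\int_{y_0}^\infty\frac{\mu\,dy}{W}. \tag{5}$$

Our main result gives both optimal times in parametric form.

**(i) Search time.** For $y_0\ge1/(N-1)$, let $m_0=1/[(N-1)y_0^2]$ and $\lambda=(1-y_0m_0)/h(m_0,y_0)$. Then

$$\tau_\varepsilon=T\quad\text{at}\quad\varepsilon=(c^2-\sigma^2/y_0)\,e^{-L}. \tag{6}$$

As $y_0$ varies, every $\varepsilon\in[0,1-1/N)$ occurs.

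**(ii) Click time.** For $y_0=-1$ and $1/\kappa<\lambda<N/\kappa$,

$$\tau^{\rm cl}_\varepsilon=T\quad\text{at}\quad\varepsilon=e^{-L}. \tag{7}$$

As $\lambda$ varies, every $\varepsilon\in(0,1)$ occurs.

The optimal protocol starts from $|s\rangle$ and follows the schedule $y(t)$ defined by $t=\int_y^\infty dy'/W$. On the open branch of Eq. (3) it is the complete-graph walk with hopping

$$N\gamma(t)=\Big(1-\frac2N\Big)\Delta+\frac{4\kappa\Delta}{|z-y\bar z|^2}\Big[W+\Big(1-\frac2N\Big)\kappa y\Big]. \tag{8}$$

The shelved branch occupies at most one time interval, and is absent if $\kappa\sqrt{N-1}\le\Delta$. During that interval an ancilla qubit stores part of the weight $B$ in a state with no amplitude on the target, out of reach of the detector. In case (i), one final pulse precedes the measurement. Similar three-stage schedules are known from the optimal control of relaxing spins [18,19].

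For $\varepsilon=0$, Eq. (6) simplifies to

$$\tau_0=\frac1\omega\int_0^{\arccos\sigma}\frac{d\theta}{V(k\sin2\theta)},\qquad V(r)=\begin{cases}c\sqrt{1-\sigma^2r^2}-(\tfrac12-\sigma^2)\,r,&r\le1,\\ 1/(2r),&r\ge1.\end{cases} \tag{9}$$

Certainty is therefore reachable in finite time at any monitoring rate. Mochon's value is the limit $\kappa\to0$. Whenever $\rho=\sqrt\varepsilon+\sigma<1$,

$$\max\Big\{\frac{(1-\rho)\sqrt N}{|z|},\ \frac{2N\kappa}{|z|^2}\,\frac{1-\rho}{1+\rho}\Big\}\le\tau_\varepsilon\le\tau_0\le\frac{\pi\sqrt N}{2|z|}+\frac{2N\kappa}{|z|^2}. \tag{10}$$

For large $N$ we have $\omega\tau_0=\mathcal T(k)\,[1+O(N^{-1/2})]$, uniformly in $\kappa$ and $\Delta$, where

$$\mathcal T(k)=\begin{cases}\dfrac{\arccos(-k/2)}{\sqrt{1-k^2/4}},&k\le1,\\[10pt] 2\sqrt{k^2-1}+\displaystyle\int_0^{\arcsin(1/k)}\frac{d\varphi}{1-\frac k2\sin\varphi},&k\ge1.\end{cases} \tag{11}$$

The exceptional point of Ref. [10] has $\Delta=1$ and $k\to2$. There the static walk is critically damped and its error never vanishes, whereas the optimal protocol reaches zero error at $\tau_0\simeq(3\sqrt3-1)\sqrt N$. For strong monitoring, $k\gg1$, the whole curve takes the form

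$$\tau_\varepsilon=\frac{2N\kappa}{|z|^2}\Big[\frac{1-\sqrt\varepsilon}{1+\sqrt\varepsilon}+O(1/k)\Big]. \tag{12}$$

The click time satisfies

$$\max\Big\{\tau_\varepsilon,\frac{\ln(1/\varepsilon)}{2\kappa}\Big\}\le\tau^{\rm cl}_\varepsilon\le\tau_0+\frac{\ln(1/\varepsilon)}{2\kappa}. \tag{13}$$

Table I lists the resulting exponents. The best click exponents found in Ref. [10] cannot be lowered by any protocol. The dependence on the error does improve. With periodic resetting, $\ln(1/\varepsilon)$ multiplies the entire time $N^\alpha$. Here it is absent from $\tau_\varepsilon$, and in $\tau_\varepsilon^{\rm cl}$ it multiplies only the detector lifetime $1/(2\kappa)$.

**Table I.** Optimal exponent $\alpha$ over all protocols, for $\Delta=1$, $\kappa\propto N^{-s}$ and fixed $0<\varepsilon<1$.

| Monitoring | $\tau_\varepsilon$ | $\tau_\varepsilon^{\rm cl}$ | Regime of Ref. [10] with this click exponent |
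|---|---|---|---|
| $s\ge1/2$ | $1/2$ | $s$ | (A1) |
| $0\le s\le1/2$ | $1-s$ | $1-s$ | (A2) |
| $s\le0$ | $1+s$ | $1+s$ | (D) |

*Quantum resetting.—* Resetting is usually judged by the mean detection time $\bar t=\int_0^\infty P\,dt$. Its infimum $\bar t_{\rm opt}$ over all protocols obeys

$$0\le\bar t_{\rm opt}-\Big[\frac1{2\kappa}+\frac{(N-1)\kappa}{2|z|^2}\Big]\le\frac{c^2\Delta^2}{2\kappa|z|^2}. \tag{14}$$

The upper value is that of the static walk with $\gamma=|z|^2/[(N-1)\Delta]$ and no resetting. Once the hopping is tuned, no feedback can therefore save as much as one detector lifetime on average. For $\Delta=0$ the optimum is exactly $N/(2\kappa)$, approached as $\gamma\to\infty$. A classical searcher who divides the time evenly among the vertices achieves the same value.

*Speed limits.—* Table I contains exponents below $1/2$. Reference [10] reconciles them with Grover's bound by costing specific implementations of the detector. The following bound does not refer to any implementation. Even for time-dependent $\Delta(t)$ and $\kappa(t)\ge0$, a protocol with error at most $\varepsilon$ must satisfy

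$$\int|\Delta|\,dt+\Big(\frac12\int\kappa\,dt\Big)^{1/2}\ge(1-\sqrt\varepsilon)\sqrt N-1 . \tag{15}$$

Either the target accumulates a phase of order $\sqrt N$, or the detector runs for a number of lifetimes of order $N$. The exponent $1+s$ is that of a classical search with a faster clock.

*Outlook.—* Equations (6) and (7) settle the fixed-error time complexity of monitored search for one target and an ideal detector. We have determined the optimal mean detection time only up to the additive term in Eq. (14). The lower bounds hold on every graph. It remains open which sparse graphs can attain them, and how much is lost when the drive is bounded.

# Supplemental Material

## I. Derivation of the two-variable dynamics

Formally, a protocol acts on a Hilbert space with mutually orthogonal projectors $\Pi_1,\dots,\Pi_N$. Their sum $\Pi$ may be smaller than the identity, which allows the walker to be parked away from all candidate vertices. The protocol consists of a unit initial vector, a Hermitian $H(t)$ with locally integrable norm, unitary pulses at a locally finite set of times, and a final projective measurement. All are independent of $w$.

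Intermediate measurements, feedback and random choices are included by storing their outcomes in ancillas. A reset swaps the walker with a fresh copy of $|s\rangle$. Our lower bounds are uniform in all these data, so they persist in limits such as continuous measurement.

Write $a=\sqrt A$ and $b=\sqrt B$. Initially $A=1$ and $B=0$. Define

$$\phi=\sigma\sum_w\Pi_w\psi_w=\sigma u+cv,\qquad u=\Pi\bar\psi,\qquad v=\frac\sigma c\sum_w\Pi_w\delta_w ,$$

where $\delta_w=\psi_w-\bar\psi$. Since $\sum_j\delta_j=0$, the Cauchy–Schwarz inequality gives $\|\Pi_w\delta_w\|^2\le(N-1)\sum_{j\ne w}\|\Pi_w\delta_j\|^2$. Equivalently, $\|\Pi_w\delta_w\|^2\le c^2\sum_j\|\Pi_w\delta_j\|^2$. Summing over $w$ gives the second of the bounds

$$\|u\|^2\le A,\qquad\|v\|^2\le B . \tag{S1}$$

Pulses leave $A$ and $B$ unchanged. Between pulses, Eq. (1) gives $\dot{\bar\psi}=-iH\bar\psi-\sigma z\phi$, and hence

$$\dot A=-2\sigma\,{\rm Re}\,(z\langle u,\phi\rangle),\qquad\dot P=-2\kappa\|\phi\|^2 . \tag{S2}$$

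Inserting $\phi=\sigma u+cv$ and using $B=P-A$ and $2\kappa-z=\bar z$, we obtain

$$\begin{aligned}\dot A&=-2\kappa_A\|u\|^2-2\sigma c\,{\rm Re}\,(z\langle u,v\rangle),\\ \dot B&=-2\kappa_B\|v\|^2-2\sigma c\,{\rm Re}\,(\bar z\langle u,v\rangle).\end{aligned} \tag{S3}$$

The argument for Eq. (S1) also applies to the projectors of the final measurement. The probability of no click and a correct outcome is therefore at most $(\sigma a+cb)^2$, and

$$1-\mathcal F\ge a^2+b^2-(\sigma a+cb)^2=(ca-\sigma b)^2 . \tag{S4}$$

## II. Properties of the parametric solution

### A. The function $h$

Equation (3) is the value of the maximization

$$h=\max_{|\zeta|^2\le m}\big\{\kappa_A+\sigma c\,{\rm Re}\,[(z-y\bar z)\zeta]-\kappa_By|\zeta|^2\big\}.$$

The maximizer has the phase of $\bar z-yz$. Its modulus is $\xi=\sqrt m$ on the open branch and $\xi=G/(2\kappa_By)$ on the shelved branch.

The two branches agree to first order at their common boundary. The only possible zero of $G$, at $\Delta=0$ and $y=1$, lies inside the shelved branch. Thus $h$ is $C^1$. It is nondecreasing in $m$ and at least $\kappa_A$. With subscripts denoting partial derivatives, direct differentiation gives

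$$h_y=-\kappa_B|\zeta|^2-\sigma c\,{\rm Re}\,(\bar z\zeta),\qquad h-yh_y=\kappa_A+\sigma c\,{\rm Re}\,(z\zeta), \tag{S5}$$

as well as $\nu=\max\{G/\sqrt m-2\kappa_By,\,0\}$ and $\mu=2\kappa_A+G\xi$. On both branches,

$$(\mu-2\kappa_A)(\nu+2\kappa_By)=G^2, \tag{S6}$$

and both factors are nonnegative.

### B. The curve $m_\lambda$

In cases (i) and (ii) we have $0\le\lambda\kappa_A<1$. For $y>0$, the left side of Eq. (4) increases strictly with $m$, starting from $\lambda\kappa_A$. There is a unique root, which satisfies $ym\le1-\lambda\kappa_A$ and $y+\lambda h_m>0$.

On the open branch, Eq. (4) reads $(1-\lambda\kappa_B)\,y\,m+\lambda G\sqrt m=1-\lambda\kappa_A$. Using $G^2+4\kappa_A\kappa_By=c^2\omega^2(1+y)^2$, the root is

$$\sqrt m=\frac{2(1-\lambda\kappa_A)}{\lambda G+D},\qquad D^2=\lambda^2c^2\omega^2(1+y)^2+4(1-\lambda\kappa)y , \tag{S7}$$

and $y+\lambda h_m=D/(2\sqrt m)$. The range $-1\le y\le0$ is open and occurs only in case (ii). There $\lambda\kappa>1$, so $D>0$ and Eq. (S7) is the smallest positive root.

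In both cases $m_\lambda$ is therefore $C^1$ on $[y_0,\infty)$, and Eq. (4) gives

$$W=2yh+(1-ym)\nu=2h\,(y+\lambda h_m)>0 . \tag{S8}$$

For $y>0$ we also have

$$W\ge\max\{2\kappa_Ay,\ G\sqrt y-2\kappa_By\},\qquad\mu\le2h\le2/\lambda . \tag{S9}$$

The first bound grows as $y^{3/2}$ and does not depend on $\lambda$. Hence $T$ is finite, $L$ is finite for $\lambda>0$, and both are continuous in the parameters for $\lambda>0$. The value $\lambda=0$ occurs only for $y_0=1/(N-1)$, where $\varepsilon=0$.

By monotonicity in $m$, a point $y>0$ of the curve is shelved exactly when

$$\lambda\kappa_A+(1+\lambda\kappa_B)\frac{G^2}{4\kappa_B^2\,y}<1 .$$

The function $G^2/y$ is convex, diverges at $0$ and $\infty$, and has minimum $4\sigma^2c^2\Delta^2$. The shelved set is thus a single interval, contained in a compact subset of $(0,\infty)$ that does not depend on $\lambda$. It is empty if $\kappa\sqrt{N-1}\le\Delta$.

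### C. Range of the error

In case (i), $\varepsilon\to0$ as $y_0\downarrow1/(N-1)$. As $y_0\to\infty$, $\lambda$ tends to $1/(\kappa_A+\sigma^2|z|)>0$. Equation (S9) then gives $T,L\to0$, so $\varepsilon\to c^2$.

In case (ii), first let $\lambda\uparrow1/\kappa_A$. Equation (S7) and the bound $ym\le1-\lambda\kappa_A$ show that $m_\lambda\to0$ locally uniformly, with $\mu$ bounded. Then $W\to\infty$ wherever $G\ne0$, uniformly on $[-1,1/2]$. For $y\ge1/2$, Eq. (S9) allows dominated convergence. Thus $L\to0$ and $\varepsilon\to1$.

Next let $\lambda\downarrow1/\kappa$. On $[-1,0]$, $D\to c\omega(1+y)/\kappa$, so the limit of $W=hD/\sqrt m$ vanishes linearly at $y=-1$. Fatou's lemma gives $T\to\infty$. Since $L\ge2\kappa_AT$, it follows that $\varepsilon\to0$.

The intermediate value theorem now gives the ranges stated in the main text.

## III. Lower bound for arbitrary protocols

Define $y(t)$ on $(0,T]$ by $t=\int_y^\infty dy'/W$, so that $\dot y=-W$ and $y(T)=y_0$. Set

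$$p(t)=\exp\Big(-\int_t^T\mu\,dt'\Big),\qquad\Phi=p\,(A-yB).$$

The function $p$ increases strictly from $e^{-L}$ to $1$. It satisfies $\dot p=\mu p$ and $\frac{d}{dt}(py)=-\nu p$. For any protocol, Eqs. (S1) and (S3) give

$$\begin{aligned}\dot\Phi/p&=\mu A+\nu B+\dot A-y\dot B\\ &\ge(\mu-2\kappa_A)\|u\|^2+(\nu+2\kappa_By)\|v\|^2-2G\|u\|\|v\|\ \ge\ 0 .\end{aligned} \tag{S10}$$

The last expression is a perfect square by Eq. (S6).

Take a protocol of duration $T'<T$ and start it at the clock time $T-T'$. Its initial value of $\Phi$ is $p(T-T')$. At its end, therefore,

$$A-y_0B\ge p(T-T')>e^{-L}. \tag{S11}$$

In case (ii) this says $P>\varepsilon$. In case (i) we use the identity

$$(ca-\sigma b)^2=\Big(c^2-\frac{\sigma^2}{y_0}\Big)(A-y_0B)+\Big(c\sqrt{y_0}\,b-\frac{\sigma a}{\sqrt{y_0}}\Big)^2 . \tag{S12}$$

For $y_0>1/(N-1)$, Eqs. (S4), (S11) and (S12) give $1-\mathcal F>\varepsilon$. For $y_0=1/(N-1)$, Eq. (S11) implies $ca>\sigma b$, so the error is positive. No protocol shorter than $T$ reaches the threshold.

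## IV. Construction of the optimal protocol

### A. An invariant three-level system

Let $Q=1-|s\rangle\langle s|$ and $|w_\perp\rangle=Q|w\rangle/c$. Let $|\tilde j\rangle$, $j=1,\dots,N-1$, be the Fourier vectors orthogonal to $|s\rangle$, and set

$$R=\sum_{j=1}^{N-1}e^{2\pi ij/(N-1)}|\tilde j\rangle\langle\tilde j| .$$

Then $R^\dagger R=RR^\dagger=Q$. For $N\ge3$ the phases sum to zero, so $\langle w|R|w\rangle=0$ for every $w$.

Add one qubit, take $\Pi_w=|w\rangle\langle w|\otimes1$, and define the orthonormal vectors

$$e_0=|s\rangle|0\rangle,\qquad e_1=|w_\perp\rangle|0\rangle,\qquad e_2=R|w_\perp\rangle|1\rangle .$$

For $\psi_w=ae_0+\beta e_1+\eta e_2$ we have $\Pi_w\psi_w=f(\sigma e_0+ce_1)$, where $f=\sigma a+c\beta$ is the amplitude on the target. The component $\eta$ is invisible to the detector. Moreover, $A=a^2$ and $B=|\beta|^2+|\eta|^2$.

For real $g$ and a Hermitian $2\times2$ matrix $K$, the $w$-independent Hamiltonian

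$$H=(g|s\rangle\langle s|+K_{11}Q)\otimes|0\rangle\langle0|+K_{22}Q\otimes|1\rangle\langle1|+(K_{21}R\otimes|1\rangle\langle0|+{\rm h.c.})$$

acts as $g\oplus K$ on the span of $e_0,e_1,e_2$, for every $w$.

Suppose that $a>0$ and $\mathbf b=(\beta,\eta)^{\mathsf T}\ne0$ are absolutely continuous and obey Eq. (S3) with $u=a$ and $v=\beta$. Put $\mathbf d=i[\dot{\mathbf b}+czf\,(1,0)^{\mathsf T}]$. The equation for $\dot B$ says precisely that $\mathbf b^\dagger\mathbf d$ is real. Choose

$$g=-\frac{\sigma\,{\rm Im}(zf)}{a},\qquad K=\frac{\mathbf d\mathbf b^\dagger+\mathbf b\mathbf d^\dagger}{B}-\frac{(\mathbf b^\dagger\mathbf d)\,\mathbf b\mathbf b^\dagger}{B^2}. \tag{S13}$$

Then $K$ is Hermitian, $K\mathbf b=\mathbf d$, and $\psi_w$ solves Eq. (1). The Hamiltonian is locally integrable. A pulse of the same form can rotate $\mathbf b$ to $(b,0)^{\mathsf T}$, after which measuring the vertex attains equality in Eq. (S4).

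### B. The optimal trajectory

Let $m=m_\lambda(y(t))$, and let $\zeta$ be the maximizer of Sec. II A. Define $A$ by $A(0)=1$ and $\dot A=-2A(h-yh_y)$. This coefficient is bounded by Eq. (S5). Set

$$B=mA,\qquad\beta=a\zeta,\qquad\eta=a\sqrt{m-|\zeta|^2}.$$

Differentiating Eq. (4) and using Eq. (S8) gives $\dot m=2h(m+\lambda h_y)$. Therefore

$$\dot B/A=\dot m-2m(h-yh_y)=2(\lambda h+ym)\,h_y=2h_y .$$

By Eq. (S5), both equations (S3) hold.

The maximizer $\zeta$ is locally Lipschitz in $y$. The amplitude $\eta$ vanishes outside the shelved interval. Inside it, $\eta/a$ is the square root of a rational function of $y$. The trajectory is thus locally absolutely continuous for $t>0$, and Eq. (S13) realizes it.

On the open branch, write $Z=z-y\bar z$ and $\beta=be^{i\varphi}$, with $e^{i\varphi}=\bar Z/|Z|$. Since ${\rm Im}\,z^2=-2\kappa\Delta$, we have $\dot\varphi=-2\kappa\Delta W/|Z|^2$. Equation (S13) becomes

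$$K_{11}=c^2\Delta+\frac{2\kappa\Delta}{|Z|^2}\Big(W+\frac G{\sqrt m}\Big),\qquad g=\sigma^2\Delta-\frac{2\kappa\Delta}{|Z|^2}\,Gy\sqrt m .$$

Up to a constant, the Hamiltonian on the occupied sector is $-N\gamma|s\rangle\langle s|$, with $N\gamma=K_{11}-g$. Using $W=G(1/\sqrt m+y\sqrt m)-2(\kappa_B-\kappa_A)y$ yields Eq. (8).

As $t\to0$ we have $y\to\infty$ and $m\to0$. Equation (S7) gives $1/\sqrt m=O(y)$, so $W=O(y^2)$ and the Hamiltonian stays bounded. The trajectory is therefore the solution of Eq. (1) with initial state $e_0$.

### C. The attained error

Along this trajectory $\dot A-y\dot B=-2Ah$, so $\dot\Phi=pA(\mu+m\nu-2h)=0$.

If $\lambda>0$, Eq. (S7) gives $ym\le4y/(\lambda G)^2\to0$ as $t\to0$. Hence $A-y_0B=e^{-L}$ at time $T$. In case (ii) this says $P=\varepsilon$. In case (i) the final ratio is $b/a=\sqrt{m_0}=\sigma/(cy_0)$. The last square in Eq. (S12) vanishes, and the error is $\varepsilon$.

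If $\lambda=0$, the final ratio is $b/a=c/\sigma$ and the error is zero. Together with Sec. III, this proves Eqs. (6) and (7).

## V. Closed forms and scaling of the search time

### A. Zero error

For $\lambda=0$ we have $m=1/y$ and $W=2yh$. Put $y=\cot^2\theta$ and $r=k\sin2\theta$. Then $\theta$ runs from $0$ to $\arccos\sigma$, and

$$\dot\theta=\tfrac12h\sin2\theta,\qquad G=\frac{c\,\omega\sqrt{1-\sigma^2r^2}}{\sin^2\theta}.$$

The open condition $G\ge2\kappa_B\cot\theta$ is equivalent to $r\le1$. On the open branch $h=\kappa_A-\kappa_B+G\tan\theta$, and on the shelved branch $h=\omega^2/(\kappa\sin^22\theta)$. In both cases $\dot\theta=\omega V(r)$, which proves Eq. (9).

For $r\le1$, the inequalities $c^2\le c\sqrt{1-\sigma^2r^2}\le1-\sigma^2(1+r^2)/2$ give

$$c^2(1-r/2)\le V(r)\le1-r/2 . \tag{S14}$$

Hence $1/V\le c^{-2}+2r$ for all $r\ge0$. For $N\ge3$ we have $\arccos\sigma\le\pi/2-\sigma\le\pi c^2/2$. Integration gives the upper bound in Eq. (10).

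To obtain Eq. (11), replace $V$ by $1-r/2$ for $r\le1$. By Eq. (S14), the relative error is $O(\sigma^2)$. Extending the integral to $\pi/2$ adds at most $\arcsin\sigma+2k\sigma^2$, which is $O(\sigma)$ because $k\le1/\sigma$. The resulting integral is $\mathcal T(k)\ge\pi/2$.

### B. Lower bounds at any error

By Eq. (S4), an error of at most $\varepsilon$ requires

$$a=c(ca-\sigma b)+\sigma(\sigma a+cb)\le\sqrt\varepsilon+\sigma=\rho .$$

Equation (S2) gives $|\dot a|\le\omega\|\phi\|$, and $\|\phi\|^2\le P\le1$. For a protocol of duration $t$, it follows that $1-a\le\omega t$. By Cauchy–Schwarz, also

$$(1-a)^2\le\omega^2t\int_0^t\|\phi\|^2dt'=\frac{\omega^2t\,(1-P)}{2\kappa}\le\frac{\omega^2t\,(1-a^2)}{2\kappa}.$$

These are the lower bounds in Eq. (10).

For time-dependent rates Eq. (S2) still holds, so $|\dot a|\le\sigma(|\Delta|+\kappa\|\phi\|)$ and $\int\kappa\|\phi\|^2dt\le1/2$. Cauchy–Schwarz applied to $\int\kappa\|\phi\|\,dt$ gives Eq. (15).

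The lower bound in Eq. (13) follows from $\mathcal F\ge1-P$ and $\dot P\ge-2\kappa P$. For the upper bound, run the zero-error protocol and then switch off the drive. The no-click state then sits on the target and decays at rate $2\kappa$.

### C. Strong monitoring

Let $k\ge3$, and recall that $\sigma\le1/k$. Follow the zero-error trajectory until $b/a=x_1=2/(ck)$, which is below its final value $c/\sigma$. This takes at most $(x_1/c^2+2kx_1^2)/\omega=O(1/\kappa)$. Call the amplitudes at that moment $a_1$ and $b_1$.

Next, after a pulse, hold the target amplitude at $f=f_0\bar z/|z|$, with $f_0=a_1(1+\sqrt\varepsilon)/(2k)$, for a time

$$t_2=\frac{2\kappa}{\omega^2}\,\frac{1-\sqrt\varepsilon}{1+\sqrt\varepsilon}.$$

By Eq. (S2), $\dot a=-\omega f_0$ and $\dot P=-2\kappa f_0^2$. Thus $a$ falls to $a_1\sqrt\varepsilon$, while $B=P-a^2$ is concave and equals $b_1^2$ at both ends. The required amplitude $\beta=(f-\sigma a)/c$ satisfies $|\beta|\le2a_1/(ck)=b_1\le b$. Section IV A therefore realizes this trajectory.

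If $ca-\sigma b$ reaches zero on the way, we stop with zero error. Otherwise the final error is at most $a^2\le\varepsilon$. Hence $\tau_\varepsilon\le t_2+O(1/\kappa)$. Since $1/\kappa=\kappa/(\omega k)^2$, this bound and Eq. (10) prove Eq. (12).

## VI. Mean detection time

### A. Arbitrary protocols

We may assume $\bar t<\infty$, so that $A$ and $P$ tend to zero. Let $\chi=cu-\sigma v$. Then $u=\sigma\phi+c\chi$, and Eq. (S1) gives $\|\phi\|^2+\|\chi\|^2\le P$. Integrating Eq. (S2) over all times gives $\int\|\phi\|^2dt=1/(2\kappa)$ and

$$c^2=2\sigma c\int{\rm Re}\,(z\langle\chi,\phi\rangle)\,dt\le2c\,\omega\Big(\frac1{2\kappa}\int\|\chi\|^2dt\Big)^{1/2}.$$

Therefore $\int\|\chi\|^2dt\ge c^2\kappa/(2\omega^2)$. Adding the two integrals proves the lower bound in Eq. (14).

### B. The static walk

We use a Lyapunov equation, as Ref. [9] does for a discrete loop. Set $J=N\gamma>0$ and $\delta=J(c^2-\sigma^2)-\Delta$. Let $f$ be the amplitude on the target, and $\chi$ the amplitude on the uniform superposition of the other vertices. They start at $(\sigma,c)$ and obey

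$$\dot f=iJ\sigma(\sigma f+c\chi)-zf,\qquad\dot\chi=iJc(\sigma f+c\chi).$$

Both decay exponentially, since no eigenvector has $f=0$. Define $X_f=\int|f|^2dt=1/(2\kappa)$, $X_\chi=\int|\chi|^2dt$ and $X=\int f\bar\chi\,dt$. Integrating the derivatives of $|\chi|^2$ and $f\bar\chi$ gives

$${\rm Im}\,X=\frac{c}{2J\sigma},\qquad(\kappa+i\delta)X=\sigma c+iJ\sigma c\,(X_\chi-X_f).$$

Multiply the second relation by $\kappa-i\delta$ and take the imaginary part. This determines $X_\chi-X_f$, and so

$$\bar t=X_f+X_\chi=\frac1\kappa+\frac{N(\kappa^2+\delta^2)}{2\kappa J^2}+\frac\delta{\kappa J}=\frac1{2\kappa}\Big[N-\frac{2(N-1)\Delta}{J}+\frac{N|z|^2}{J^2}\Big].$$

The minimum lies at $J=N|z|^2/[(N-1)\Delta]$, or at $J\to\infty$ if $\Delta=0$. Its value is

$$\frac1{2\kappa}\Big[N-\frac{(N-1)^2\Delta^2}{N|z|^2}\Big].$$

This exceeds the lower bound by $c^2\Delta^2/(2\kappa|z|^2)$, which completes the proof of Eq. (14).
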